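\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Gibbons' conjecture under optimal flatness]{Gibbons' conjecture for master equations under an optimal flatness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove one-dimensional symmetry and strict monotonicity for ancient solutions of the master equation
\[
(\partial_t-\Delta)^su=f(t,u)
\]
whose transition region is allowed to widen and to rotate. The uniform convergence in Gibbons' conjecture is replaced by convergence to $\pm1$ outside slabs of width $o(\varrho(R))$ in parabolic cylinders of radius $R$. Here $\varrho(R)$ equals $R$, $R/\sqrt{\log R}$ or $R^{2/(1+2s)}$ according as $s<\frac12$, $s=\frac12$ or $s>\frac12$. The nonlinearity is non-increasing near $\pm1$, satisfies a one-sided bound if $s\ge\frac12$, and need not be continuous. If it does not depend on $t$, the solution is stationary.

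All three rates are optimal, already for $f=u-u^3$, and the one-sided bound cannot be omitted. The proof combines a localized average inequality with a sliding method in doubled variables.

\medskip
\noindent{\em Mathematics Subject Classification} (2020): 35R11; 35K58; 35B06; 35B50.

\noindent{\em Keywords:} Gibbons' conjecture; master equation; asymptotic flatness; average inequality; sliding method; one-dimensional symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Two classical conjectures concern the solutions $u:\R^n\to[-1,1]$ of the Allen--Cahn equation $-\Delta u=u-u^3$. We write $x=(x',x_n)$.

\medskip
\textbf{De Giorgi's conjecture.} If $\partial_nu>0$ and $n\le8$, then $u$ is a function of one Euclidean variable.

\medskip
\textbf{Gibbons' conjecture.} If $u\to\pm1$ as $x_n\to\pm\infty$ uniformly in $x'$, then $u$ is an increasing function of $x_n$ alone.

\medskip
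Savin \cite{Sav} proved the first for solutions with pointwise limits $\pm1$, by showing that minimizers with asymptotically flat level sets are one-dimensional. The second holds in all dimensions \cite{BBG,BHM,Far}, and Lee \cite{Lee} recently showed that it suffices for the zero set of a nonconstant solution to lie in a half-space. Through the sliding method of Berestycki and Nirenberg \cite{BN}, Gibbons' conjecture has been extended to many nonlocal elliptic and parabolic equations; see \cite{DWWW,WC} and the survey \cite{CGL}.

This paper deals with the master equation
\begin{equation}\label{eq}
Lu:=(\partial_t-\Delta)^su=f(t,u),\qquad 0<s<1,
\end{equation}
where
\begin{equation}\label{op}
Lv(x,t)=\iint[v(x,t)-v(x+z,t-\tau)]\,k(z,\tau)\,dz\,d\tau,\qquad
k(z,\tau)=\frac{\tau^{-\frac n2-1-s}e^{-\frac{|z|^2}{4\tau}}}{(4\pi)^{n/2}|\Gamma(-s)|},
\end{equation}
and $\iint$ stands for $\lim_{\epsilon\downarrow0}\int_\epsilon^\infty\int_{\R^n}$. On functions of $x$ alone, $L=(-\Delta)^s$. An \emph{ancient solution} is a continuous function $u:\R^n\times(-\infty,0]\to[-1,1]$ for which \eqref{op} converges and \eqref{eq} holds at every point. Convergence is automatic for classical solutions, that is, for those of class $C^{2s+\epsilon,s+\epsilon}_{x,t,\rm loc}$.

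Gibbons' conjecture for \eqref{eq} was studied by Chen and Ma \cite{CM}. They consider a continuous $f$ such that, for some $\delta>0$ and all $t$,
\begin{equation}\label{F1}
f(t,\cdot)\ \text{is non-increasing on}\ [-1,-1+\delta]\ \text{and on}\ [1-\delta,1].
\end{equation}
Their theorem states that an entire classical solution with $|u|\le1$ and
\begin{equation}\label{unif}
u(x',x_n,t)\to\pm1\quad\text{as }x_n\to\pm\infty,\ \text{uniformly in }(x',t),
\end{equation}
is independent of $x'$ and strictly increasing in $x_n$.

Condition \eqref{unif} confines the transition to one fixed slab for all time. We ask how fast this slab may be allowed to widen. The closest earlier results concern stationary solutions. For $s<\frac12$ and a nondegenerate double-well nonlinearity, Dipierro, Serra and Valdinoci \cite[Theorem 1.2]{DSV} proved that a solution is one-dimensional if its transition region in $B_R$ has width $o(R)$. For $s\ge\frac12$, Savin \cite{Sav2} proved this for minimizers. For the local parabolic Allen--Cahn equation, Nguyen and Wang \cite{NW} obtained rigidity under an assumption of almost unit energy density.

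We answer the question for all $s\in(0,1)$, without minimality, stability or energy bounds. Put $Q_R=\overline{B_R}\times[-R^2,0]$, $Q_R(X)=X+Q_R$, and, for $R\ge3$,
\[
\varrho(R)=\begin{cases}R,&0<s<\frac12,\\ R/\sqrt{\log R},&s=\frac12,\\ R^{\frac2{1+2s}},&\frac12<s<1.\end{cases}
\]

\begin{theorem}\label{main}
Let $f:(-\infty,0]\times[-1,1]\to\R$ satisfy \eqref{F1}. If $s\ge\frac12$, assume also that, for some $\Lambda\ge0$,
\begin{equation}\label{F2}
f(t,a)-f(t,b)\le\Lambda\quad\text{for all }t\text{ and all }a>b.
\end{equation}
Let $u$ be an ancient solution of \eqref{eq}. Suppose that there are unit vectors $e_R$ such that, for every $\varepsilon>0$,
\begin{equation}\label{H}
\sup\big\{|u(x,t)-\sgn(x\cdot e_R)|:\ (x,t)\in Q_R,\ |x\cdot e_R|\ge\varepsilon\varrho(R)\big\}\to0\quad\text{as }R\to\infty.
\end{equation}
Then $u(x,t)=U(x\cdot e,t)$, where $e$ is any limit point of $e_R$, and $U(\cdot,t)$ is strictly increasing for every $t$.

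Moreover, if $f$ has period $T$ in $t$, then so does $u$. In particular, $u$ is stationary if $f$ does not depend on $t$.
\end{theorem}

\begin{remark}
Condition \eqref{unif} implies \eqref{H}, with $e_R=e_n$, for every time translate of $u$. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{CM} when $s<\frac12$, and contains it subject to \eqref{F2} when $s\ge\frac12$. The proof in \cite{CM} uses the continuity of $f$ in $u$ along a possibly unbounded sequence of times, so it needs this continuity to be uniform in $t$. That implies \eqref{F2}. Theorem \ref{unb} below shows that some uniformity is indeed necessary.
\end{remark}

\begin{remark}
For $s\ge\frac12$, Theorem \ref{main} appears to be new even for $(-\Delta)^su=u-u^3$. For $s<\frac12$ it is a space-time counterpart of the theorem of \cite{DSV}, and it needs no regularity or nondegeneracy of $f$ and no given one-dimensional profile. Unlike \cite{DSV}, we use the rotation invariance of the kernel.
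\end{remark}

By Cabr\'e and Sire \cite[Theorems 2.4 and 2.7]{CS}, the equation $(-\partial_y^2)^s\phi=\phi-\phi^3$ on $\R$ has a unique increasing solution with $\phi(\pm\infty)=\pm1$ and $\phi(0)=0$. It is odd, and $0<\phi'(y)\le C(1+|y|)^{-1-2s}$.

\begin{corollary}\label{AC}
Let $u$ be a classical ancient solution of $Lu=u-u^3$. Suppose that there are $\eta>0$, unit vectors $e_R$ and numbers $b_R=o(\varrho(R))$ such that $\pm u\ge\eta$ in $Q_R\cap\{\pm x\cdot e_R\ge b_R\}$ for all large $R$. Then $u(x,t)=\phi(x\cdot e+c)$ for a unit vector $e$ and a constant $c$.
\end{corollary}

One cannot replace $o(\varrho(R))$ by $O(\varrho(R))$ in these results. For $s<\frac12$ this is clear, since the hypothesis would be void. For $s\ge\frac12$ it is the content of the next theorem.

\begin{theorem}\label{sharp}
Let $\frac12\le s<1$ and $n\ge1$. The equation $Lu=u-u^3$ has a smooth entire solution with $|u|\le1$ which satisfies \eqref{H} with $e_R=e_n$ for all sufficiently large $\varepsilon$, and which is not monotone in $x_n$. If $n\ge2$, there is no time $t$ at which $u(\cdot,t)$ is a function of one Euclidean variable.
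\end{theorem}

The range of $s$ in which \eqref{F2} is imposed is also exact.

\begin{theorem}\label{unb}
Let $\frac12\le s<1$. There are a smooth function $a(t)\ge1$ and a smooth entire solution of $Lu=a(t)(u-u^3)$ which satisfies $|u|\le1$ and \eqref{unif}, but is not monotone in $x_n$ at any time.
\end{theorem}

\begin{remark}
The exponent $\frac2{1+2s}$ was found by Chan, Liu and Wei \cite{CLW} as the growth rate of catenoidal stationary solutions in $\R^3$. Those solutions have the same phase on both sides. Our examples consist of three layers and depend on time; we make no claim of optimality within the stationary class. They are related to the waves of \cite{CGHNR} and the ancient solutions of \cite{DG} for $s=1$, and our barriers are of the type used in \cite{FM,GM}.
\end{remark}

Our first tool is a localized form of the weighted average inequality of \cite[Theorem 1.2]{CM}. It uses the averages
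\[
A_rw(x,t)=\iint w(x+rz,t-r^2\tau)K(z,\tau)\,dz\,d\tau,
\]
where $K$ is a smooth probability density defined in Section \ref{s2}.

\begin{theorem}\label{ave}
There are constants $N_0\ge2$ and $C_0>0$, depending only on $n$ and $s$, with the following property. Let $X_0=(x_0,t_0)$ and let $w$ be bounded and continuous on $\{t\le t_0\}$. Suppose that $M:=w(X_0)>0$, that $w\le2M$ in $Q_{N_0r}(X_0)$, and that $Lw$ exists at the points of this cylinder where $w\ge M$. Then there is $X_1\in Q_{N_0r}(X_0)$ such that
\[
w(X_1)\ge M\qquad\text{and}\qquad M\le C_0r^{2s}Lw(X_1)+2A_rw(X_1).
\]
\end{theorem}

The main new ingredient is the way in which sliding is localized. A shift that varies from point to point distorts the kernel to first order, and this error is too large. We instead double the variables, in the spirit of Ishii and Lions \cite{IL}, and slide a hypersurface $\{\psi(x,y,t)=c\}$ for which $|\nabla_x\psi|=|\nabla_y\psi|$. At a contact point the kernels centered at $x$ and $y$ can then be matched by an exact rotation, and only a second order error remains. As in Caffarelli's treatment of flat free boundaries \cite{Caf}, the quantity that we improve from scale to scale is the length above which $u$ is monotone in a cone of directions.

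Section \ref{s2} contains notation and two elementary lemmas. Section \ref{s3} proves Theorem \ref{ave} and derives maximum principles and estimates from it. Theorem \ref{main} and Corollary \ref{AC} are proved in Section \ref{s4}, and Theorems \ref{sharp} and \ref{unb} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We write $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$ and set $k=0$ for $\tau\le0$, so that $k$ is smooth away from the origin. Until the end of Section \ref{s4}, the positive constants $c$ and $C$ depend only on $n$, $s$ and $\Lambda$.

Fix $\zeta\in C_c^\infty(B_1\times(-1,1))$, radial in $z$, with $0\le\zeta\le1$ and $\zeta=1$ where $\|(z,\tau)\|\le\frac12$. Put
\[
\zeta_r(z,\tau)=\zeta(z/r,\tau/r^2),\qquad c_*=\iint(1-\zeta)k,\qquad K=c_*^{-1}(1-\zeta)k .
\]
If $L_r$ denotes the operator \eqref{op} with kernel $\zeta_rk$, then by scaling
\begin{equation}\label{split}
Lv=L_rv+c_*r^{-2s}(v-A_rv).
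\end{equation}
The density $K$ is smooth on $\R^{n+1}$ and positive for $\tau\ge1$. All its derivatives are integrable, and so is $|\nabla_{z,\tau}K|(1+\|(z,\tau)\|)^{1+s}$. Suppose that $|v(X+Z)-m|\le\Omega(1+\|Z\|/r)^{1+s}$ for some constants $m,\Omega$ and all $Z\in\R^n\times(-\infty,0]$. Differentiating the kernel, we then get
\begin{equation}\label{grad1}
r|\nabla A_rv(X)|+r^2|\partial_tA_rv(X)|\le C\Omega.
\end{equation}
Let $\omega_v(r)$ be the supremum of $|v(x+h,t)-v(x,t)|$ over all $(x,t)$ and $|h|\le r$. Then $\omega_v(r')\le(1+r'/r)\omega_v(r)$. Since $\int\nabla_zK\,dz=0$ for each $\tau$, we also have
\begin{equation}\label{grad2}
r|\nabla A_rv|\le C\omega_v(r).
\end{equation}

The first lemma measures the effect of a quadratic change of variables.

\begin{lemma}\label{bend}
Let $v$ be bounded and continuous on $\R^n$. Let $0<\tau\le\ell^2$ and $0\le\beta\le1/(4\ell)$, and let $\eta\in C^1_c(B_\ell)$ satisfy $|\eta|+\sqrt\tau|\nabla\eta|\le C$. Then
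\[
\Big|\int\big[v\big(z+\beta(|z|^2+\tau)e_n\big)-v(z)\big]\eta(z)k(z,\tau)\,dz\Big|\le C\beta\,\omega_v(\sqrt\tau)\,\tau^{-\frac12-s}.
\]
\end{lemma}

\begin{proof}
Mollification does not increase $\omega_v$, so we may assume that $v$ is smooth. Put $q=|z|^2+\tau$ and $v_b(z)=v(z+bqe_n)-v(0)$ for $0\le b\le\beta$. In $B_\ell$ we have $1+2bz_n\ge\frac12$ and $\partial_bv_b=q\,\partial_nv_b/(1+2bz_n)$. The integral therefore equals
\[
-\int_0^\beta\!\!\int v_b\;\partial_n\Big(\frac{q\,\eta\,k}{1+2bz_n}\Big)\,dz\,db .
\]
In $B_\ell$ we have $|z+bqe_n|\le2(|z|+\sqrt\tau)$, whence $|v_b|\le C(1+|z|/\sqrt\tau)\omega_v(\sqrt\tau)$. The derivative is bounded by $C\sqrt\tau(1+|z|/\sqrt\tau)^3k$. It remains to integrate the Gaussian.
\end{proof}

The second lemma provides the sliding hypersurfaces.

\begin{lemma}\label{Psi}
For $a,p\in\R^n$ with $|p_n|\le\frac12$, let
\[
\Psi(a,p)=a_n-\frac{|a'+p'|^2}{4(1-p_n)}-\frac{|a'-p'|^2}{4(1+p_n)} .
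\]
Then $\nabla_a\Psi\cdot\nabla_p\Psi=0$, and
\[
a_n-|a'|^2-|p'|^2\le\Psi\le a_n-\tfrac13\big(|a'|^2+|p'|^2\big).
\]
\end{lemma}

\begin{proof}
With $\alpha=\frac{a'+p'}{2(1-p_n)}$ and $\beta=\frac{a'-p'}{2(1+p_n)}$, we have $\nabla_a\Psi=(-\alpha-\beta,1)$ and $\nabla_p\Psi=(\beta-\alpha,|\beta|^2-|\alpha|^2)$. These vectors are orthogonal. The bounds follow from the parallelogram law.
\end{proof}

\section{Localized average inequality and its direct applications}\label{s3}

\begin{proof}[Proof of Theorem \ref{ave}]
Let $X_1=(x_1,t_1)$ maximize
\[
w(x,t)-4M(N_0r)^{-2}\big(|x-x_0|^2+t_0-t\big)
\]
over $Q_{N_0r}(X_0)$. Comparison with the value at $X_0$ gives $w(X_1)\ge M$ and $X_1\in Q_{N_0r/2}(X_0)$. Hence, for $|z|\le r$ and $0<\tau\le r^2$,
\[
w(X_1)-w(x_1+z,t_1-\tau)\ge-4M(N_0r)^{-2}\big(2(x_1-x_0)\cdot z+|z|^2+\tau\big).
\]
The linear term integrates to zero against $\zeta_rk$. Thus $L_rw(X_1)\ge-CN_0^{-2}Mr^{-2s}$, which is at least $-\frac12c_*Mr^{-2s}$ for a suitable $N_0$. Now \eqref{split} gives the result with $C_0=2/c_*$.
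\end{proof}

\begin{corollary}\label{MP}
Let $w$ be bounded and continuous on $\{t\le t_0\}$, and let $Lw$ exist where $w>0$.
\begin{itemize}
\item[(i)] If $w(X)>0$ and $r>0$, there is $X_1\in Q_r(X)$ with $w(X_1)\ge w(X)$ and $Lw(X_1)\ge-C\|w\|_\infty r^{-2s}$.
\item[(ii)] If $w\le0$ for $t\le t_*$, and $Lw\le bw$ on $\{w>0\}$ for a constant $b\ge0$, then $w\le0$.
\item[(iii)] If $u=1-w$ satisfies $|u|\le1$, and if $u\ge\eta>0$ and $Lu\ge u-u^3$ in $Q_r(X)$, then $1-u(X)\le C\eta^{-1}r^{-2s}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{ave} to $w+\|w\|_\infty$. For (ii), take $\kappa^s>2b$ and suppose that $m=\sup we^{-\kappa t}>0$. Since $Le^{\kappa t}=\kappa^se^{\kappa t}$, the function $\tilde w=w-\frac m2e^{\kappa t}$ satisfies $L\tilde w\le-(\frac12\kappa^s-b)me^{\kappa t_*}$ on the nonempty set where it is positive. This contradicts (i) for large $r$. In (iii) we have $Lw\le-\eta w$ in $Q_r(X)$, and we apply (i).
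\end{proof}

In the next two lemmas, $f$ is as in Theorem \ref{main} and $u$ is an ancient solution. The first explains the definition of $\varrho$, and it is the only place where \eqref{F2} is used.

\begin{lemma}\label{hold}
For $R\ge3$,
\[
R^{-2}\int_0^{R^2}\omega_u(\sqrt\tau)\,\tau^{-\frac12-s}\,d\tau\le C\varrho(R)^{-1-2s}.
\]
\end{lemma}

\begin{proof}
For $s<\frac12$ it suffices to use $\omega_u\le2$. Let $s\ge\frac12$, $|h|\le\theta r$ and $w=u(\cdot+h,\cdot)-u$. By \eqref{F2}, $Lw\le\Lambda$ where $w>0$. If $\sup w>0$, apply Theorem \ref{ave} at a point where $w\ge\frac12\sup w$, and use \eqref{grad2}. This gives
\[
\omega_u(\theta r)\le Cr^{2s}+C\theta\,\omega_u(r).
\]
Fix $\theta\in(0,1)$ with $C\theta\le\frac12\theta^s$. Then $m_j=\theta^{-js}\omega_u(\theta^j)$ satisfies $m_{j+1}\le\frac12m_j+C$. Hence $\omega_u(r)\le C\min\{r^s,1\}$. The integral is therefore at most $C\log R$ if $s=\frac12$, and at most $C$ if $s>\frac12$.
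\end{proof}

To obtain periodicity together with symmetry, we fix $T\ge0$ such that $f(t-T,\cdot)=f(t,\cdot)$ for all $t\le0$. The value $T=0$ is always allowed. Each of the symbols $u_1,u_2$ denotes either $u$ or $u(\cdot,\cdot-T)$. Both functions solve \eqref{eq}.

\begin{lemma}\label{lip}
For every $\eta>0$ there is $\eta'>0$ with the following property. Suppose that $|u-m|\le\eta'$ in $Q_d(x_0,t_0)$, where $m\in\{-1,1\}$, and that $H:=|h|+\sqrt T\le d/4$. Then
\[
|u_1(x_0+h,t_0)-u_2(x_0,t_0)|\le\eta H/d .
\]
\end{lemma}

\begin{proof}
Let $\gamma<\frac14$ be small and $\eta'=\gamma^{1+s}\le\delta$. Put $X_0=(x_0,t_0)$ and $w=\pm(u_1(\cdot+h,\cdot)-u_2)$. We may assume that $w(X_0)>0$. In $Q_{\gamma d}(X_0)$, the function $w$ is a difference of two values that $u$ takes in $Q_{d/2}(X_0)$. So $w\le\eta'$ there, and \eqref{F1} gives $Lw\le0$ where $w>0$.

Let $D(X)=\gamma d-\|X-X_0\|$, let $Y$ maximize $Dw$ over $Q_{\gamma d}(X_0)$, and put $r=D(Y)/(2N_0)$. Then $Q_{N_0r}(Y)\subset Q_{\gamma d}(X_0)$, and $w\le2w(Y)$ in $Q_{N_0r}(Y)$.

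If $r\le H$, then $rw(Y)\le\eta'H$. Let $r>H$. For $X\in Q_{d/2}(X_0)$ and $Z\in\R^n\times(-\infty,0]$,
\[
|u(X+Z)-m|\le\eta'+2(2\|Z\|/d)^{1+s}\le C\eta'(1+\|Z\|/r)^{1+s}.
\]
Theorem \ref{ave} and \eqref{grad1} then give $w(Y)\le C\eta'(|h|/r+T/r^2)\le C\eta'H/r$. In both cases,
\[
\gamma d\,w(X_0)\le2N_0r\,w(Y)\le C\gamma^{1+s}H.
\]
It remains to choose $\gamma$ with $C\gamma^s\le\eta$.
\end{proof}

\section{The proof of Gibbons' conjecture under the flatness condition}\label{s4}

We introduce the length $\lambda(R)$ above which $u$ is monotone in a cone of directions near the transition region at scale $R$. Step 1 shows that $\lambda(R)=o(\varrho(R))$, which provides a starting position. Step 2 uses sliding to compare $\lambda$ at two scales. Step 3 iterates this comparison from infinity.

\begin{proof}[Proof of Theorem \ref{main}]
For $R\ge3$ and $N\ge1$ we have $\varrho(R)\le R$ and $\sqrt N\varrho(R)\le\varrho(NR)\le N\varrho(R)$. For each fixed $N$,
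\begin{equation}\label{dir}
R\,|e_{NR}-e_R|=o(\varrho(R)).
\end{equation}
Indeed, the point $x=R(e_R-e_{NR})/|e_R-e_{NR}|$ satisfies $x\cdot e_R=-x\cdot e_{NR}=\frac R2|e_{NR}-e_R|$. If \eqref{dir} failed, \eqref{H} would force $u(x,0)$ to be close to both $1$ and $-1$. Consequently, for all fixed $N$ and $\varepsilon$,
\begin{equation}\label{H2}
u_i-\sgn(x\cdot e_R)\to0\quad\text{uniformly in }Q_{NR}\cap\{|x\cdot e_R|\ge\varepsilon\varrho(R)\},\qquad i=1,2.
\end{equation}

Fix $\sigma\in(0,\frac14)$ and put
\[
\theta=\frac\sigma{36},\qquad N=\frac3\theta,\qquad\mu=\frac\theta6,\qquad d=d_R=\kappa\varrho(R).
\]
The constant $\kappa\in(0,\frac1{16})$ will be chosen in Step 2, depending only on $n,s,\Lambda,\sigma$. From now on $R$ is large, and $o(1)$ refers to $R\to\infty$ with these parameters fixed. Define
\[
\Sigma_R=\{(x,t)\in Q_{\theta R}:|x\cdot e_R|\le d_R\},\qquad\mathcal C_R=\{h\in\R^n:h\cdot e_R\ge\sigma|h|\}.
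\]
Let $\lambda(R)$ be the infimum of those $\lambda>0$ such that, for all choices of $u_1$ and $u_2$,
\begin{equation}\label{mon}
u_1(y,t)\ge u_2(x,t)\quad\text{whenever }(x,t),(y,t)\in\Sigma_R,\ \ y-x\in\mathcal C_R,\ \ |y-x|\ge\lambda .
\end{equation}
Trivially $\lambda(R)\le R$. By subdividing the segment $[x,y]$, we see that it suffices to check \eqref{mon} for $\lambda\le|y-x|\le2\lambda$. When working at scale $R$, we rotate coordinates so that $e_R=e_n$.

Flatness makes averages of $u$ at scale $d$ strictly monotone. Let $J\ge0$ be a fixed smooth function on $\R^{n+1}$ that vanishes for $\tau<0$, with $J,\nabla J\in L^1$ and $J(z,1)>0$ for $|z|\le6$. We claim that
\begin{equation}\label{gain}
\iint\big[u_1(x+h+dz,t-d^2\tau)-u_2(x+dz,t-d^2\tau)\big]J(z,\tau)\ \ge\ \frac{c_Jh_n-o(1)(1+|h|)}d
\end{equation}
uniformly for $(x,t)\in Q_{4R}$, $|x_n|\le3d$, $|h|\le d$ and $h_n\ge0$, where $c_J>0$ depends only on $J$. To see this, let $Bv(x,t)=\iint v(x+dz,t-d^2\tau)J$. The function $B(\sgn x_n)$ depends only on $x_n$, and its derivative is at least $c_J/d$ for $|x_n|\le4d$. By \eqref{H2} and the integrability of $\nabla J$, we have $d\,|\nabla B(u-\sgn x_n)|=o(1)$ uniformly in $Q_{5R}$. Finally, $T|\partial_tBu|=O(d^{-2})$. These three facts give \eqref{gain}.

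\medskip\noindent\textbf{Step 1.} We show that $\lambda(R)=o(d_R)$.

Fix $\varepsilon\in(0,\frac12)$ and let $h\in\mathcal C_R$ with $\varepsilon d\le|h|\le2\varepsilon d$. Suppose that $w=u_2-u_1(\cdot+h,\cdot)$ is positive at some $X_0\in\Sigma_R$. At each point of $Q_d(X_0)$, either $x_n\le-\sigma\varepsilon d/2$ or $x_n+h_n\ge\sigma\varepsilon d/2$. By \eqref{H2}, either $u_2(x,t)=-1+o(1)$ or $u_1(x+h,t)=1-o(1)$. Hence $m:=\max_{Q_d(X_0)}w=o(1)$. Also, by \eqref{F1}, $Lw\le0$ at the points of $Q_d(X_0)$ where $w>0$.

Apply Theorem \ref{ave} to $w+m$ with $r=d/N_0$, and then \eqref{gain} with $J$ a fixed dilate of $K$. We obtain
\[
0<A_rw(X_1)+m\le-c\sigma\varepsilon+o(1),
\]
which is impossible for large $R$. Thus $\lambda(R)\le\varepsilon d_R$ for large $R$.

\medskip\noindent\textbf{Step 2.} We show that, for all large $R$,
\begin{equation}\label{rec}
\lambda(R)\le\mu\,(\lambda(NR)+1).
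\end{equation}
Put $\lambda=\lambda(NR)+1$, so that $1\le\lambda=o(d)$ by Step 1. For $x,y\in\R^n$ write
\[
a=\frac{y-x}\lambda,\qquad p=\frac{x+y}{2R},\qquad\psi(x,y,t)=\Psi(a,p)+\frac t{R^2},
\]
and let
\[
\mathcal K=\{(x,y,t):\ t\le0,\ |p_n|\le\tfrac12,\ a_n\le2,\ \psi\ge\theta^2\}.
\]
By Lemma \ref{Psi}, this set is compact, and on it
\begin{equation}\label{Kb}
a_n\ge\theta^2,\qquad|a'|^2+|p'|^2\le3a_n,\qquad|a|\le4,\qquad(x,t),(y,t)\in Q_{3R}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $(-2,2)$. We claim that
\begin{equation}\label{Th}
\Theta(x,y,t):=u_1(y,t)-u_2(x,t)+\frac{\kappa\lambda}d\,\chi\Big(\frac{x_n}d\Big)\ge0\quad\text{on }\mathcal K.
\end{equation}
This implies \eqref{rec}. Indeed, let $(x,t),(y,t)\in\Sigma_R$, $y-x\in\mathcal C_R$ and $\mu\le|a|\le2\mu$. Then $\chi(x_n/d)=0$, $|p|\le\theta$, and
\[
\psi\ge\sigma|a|-|a|^2-2\theta^2\ge\tfrac12\sigma\mu-2\theta^2=\theta^2 .
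\]

\smallskip\noindent\emph{The contact point.}
The inequality \eqref{Th} is already known on two parts of $\mathcal K$. Where $|x_n|\ge2d$, it follows from \eqref{H2} and Lemma \ref{lip} with $\eta=\kappa/(4+\sqrt T)$. Where $|x_n|\le2d$ and $a_n\ge1$, \eqref{Kb} gives $a_n\ge|a|/2$. Since $\theta N=3$ and $d_{NR}\ge4d$, we then deduce from \eqref{dir} that $y-x\in\mathcal C_{NR}$ and $(x,t),(y,t)\in\Sigma_{NR}$. As $|y-x|\ge\lambda>\lambda(NR)$, we again have $\Theta\ge0$.

Suppose that \eqref{Th} fails, and let $\psi_*$ be the supremum of $\psi$ over $\mathcal K\cap\{\Theta<0\}$. Then
\begin{equation}\label{above}
\Theta\ge0\quad\text{on }\mathcal K\cap\{\psi>\psi_*\}.
\end{equation}
A maximizing sequence has a limit point $(x^0,y^0,t_0)\in\mathcal K$. At this point $\psi=\psi_*$, $\Theta\le0$, $|x^0_n|\le2d$, $a_n\le1$ and $|p_n|\le\frac14$. On the convex set where $|a|\le5$, $|p'|\le5$ and $|p_n|\le\frac12$, the function $\Psi$ is bounded in $C^2$, and therefore
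\begin{equation}\label{up}
\partial_{y_n}\psi\ge\frac1\lambda-\frac CR\ge\frac1{2\lambda}.
\end{equation}
Moving $y^0$ slightly upwards and using \eqref{above}, we find that $\Theta(x^0,y^0,t_0)=0$.

Put $h=y^0-x^0$ and $w(x,t)=\Theta(x,x+h,t)$ for all $x\in\R^n$ and $t\le0$. If $\chi(x_n^0/d)=0$, then $u_1(y^0,t_0)=u_2(x^0,t_0)$. Otherwise $|x^0_n|>d$ and $u_1(y^0,t_0)<u_2(x^0,t_0)$, and by \eqref{H2} both values lie in the same interval of \eqref{F1}. In either case $f(t_0,u_1(y^0,t_0))\ge f(t_0,u_2(x^0,t_0))$. Since $w(x^0,t_0)=0$ and $|L\chi(x_n/d)|\le Cd^{-2s}$, it follows that
\begin{equation}\label{upper}
I:=\iint w(x^0+z,t_0-\tau)\,k(z,\tau)=-Lw(x^0,t_0)\le C\kappa\lambda d^{-1-2s}.
\end{equation}

\smallskip\noindent\emph{Matching the two kernels.}
At the contact point, $\lambda\nabla_y\psi=\xi_+$ and $\lambda\nabla_x\psi=-\xi_-$, where
\[
\xi_\pm=\nabla_a\Psi\pm\frac\lambda{2R}\nabla_p\Psi .
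\]
By Lemma \ref{Psi}, $|\xi_+|=|\xi_-|\ge1$ and $|\xi_+-\xi_-|\le C\lambda/R$. So there is a rotation $P$ with $P\xi_-=\xi_+$ and $|Pz-z|\le C\lambda|z|/R$ for all $z$. (If $n=1$, then $\xi_+=\xi_-$ and $P$ is the identity.)

Replacing $(x^0,y^0)$ by $(x^0+z,y^0+Pz)$ changes both $a$ and $p$ by at most $C|z|/R$. The first order change in $\psi$ is $(\xi_+\cdot Pz-\xi_-\cdot z)/\lambda=0$. With $q=|z|^2+\tau$, Taylor's formula thus gives
\[
\psi(x^0+z,y^0+Pz,t_0-\tau)\ge\psi_*-C_1qR^{-2}\qquad\text{for }|z|\le cR,\ \tau>0,
\]
where $C_1=C_1(n)$. Put $\beta=4C_1\lambda R^{-2}$ and $\ell=c_1R$, with $c_1=c_1(n)$ small; in particular $\beta\le1/(4\ell)$. For $|z|\le\ell$ and $0<\tau\le\ell^2$, the point $(x^0+z,y^0+Pz+\beta qe_n,t_0-\tau)$ has $a_n\le2$, $|a|\le5$, $|p'|\le5$ and $|p_n|\le\frac12$. By \eqref{up}, $\psi>\psi_*$ at this point. Hence \eqref{above} yields
\begin{equation}\label{couple}
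\Theta(x^0+z,\;y^0+Pz+\beta qe_n,\;t_0-\tau)\ge0\qquad\text{for }|z|\le\ell,\ 0<\tau\le\ell^2 .
\end{equation}

\smallskip\noindent\emph{A lower bound for $I$.}
Fix $\varphi\in C_c^\infty(B_7\times(0,2))$, radial in $z$, with $0\le\varphi\le1$ and $\varphi(z,1)=1$ for $|z|\le6$. Put $\varphi_d(z,\tau)=\varphi(z/d,\tau/d^2)$. We require $\kappa\le c_1/14$, so that $\zeta_\ell=1$ on the support of $\varphi_d$. Write $I=I_1+I_2+I_3$, corresponding to the nonnegative weights $\varphi_d$, $1-\zeta_\ell$ and $\zeta_\ell-\varphi_d$.

By \eqref{gain} with $J=\varphi k$, and by \eqref{Kb},
\[
I_1\ge(c\theta^2-o(1))\,\lambda d^{-1-2s}.
\]
By \eqref{grad1},
\[
I_2\ge c_*\ell^{-2s}\big[A_\ell u_1(y^0,t_0)-A_\ell u_2(x^0,t_0)\big]\ge-C\ell^{-2s}\Big(\frac{|h|}\ell+\frac T{\ell^2}\Big)\ge-C\lambda\varrho(R)^{-1-2s}.
\]
For $I_3$, fix $\tau\in(0,\ell^2]$. Let $\eta=(\zeta_\ell-\varphi_d)(\cdot,\tau)$ and $v(z)=u_1(y^0+z,t_0-\tau)$. The functions $\eta$, $k$ and $q$ are radial in $z$, so $P$ can be removed from the term containing $u_1$ when \eqref{couple} is integrated against $\eta k$. This gives
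\[
\int w(x^0+z,t_0-\tau)\,\eta k\,dz\ge\int\big[v(z)-v(z+\beta qe_n)\big]\eta k\,dz .
\]
Since $\sqrt\tau|\nabla\eta|\le C$, Lemmas \ref{bend} and \ref{hold} show that $I_3\ge-C\lambda\varrho(R)^{-1-2s}$.

Insert the three estimates into \eqref{upper} and divide by $\lambda d^{-1-2s}$. As $d=\kappa\varrho(R)$, we obtain
\[
c\theta^2-o(1)\le C\kappa+C\kappa^{1+2s}.
\]
The constants do not depend on $\kappa$. We fix $\kappa$ so that the right side is less than $c\theta^2/2$, and reach a contradiction for large $R$. This proves \eqref{Th}, and hence \eqref{rec}.

\medskip\noindent\textbf{Step 3.} We conclude. Since $\mu N=\frac12$, iteration of \eqref{rec} gives, for large $R$ and all $j$,
\[
\lambda(R)\le\mu^j\lambda(N^jR)+2\mu\le2^{-j}R+2\mu .
\]
So, for each $\sigma$, we have $\lambda(R)\le\sigma$ for all large $R$.

Let $e_{R_j}\to e$ with $R_j\to\infty$. Given $(x,t)$ and $h$ with $h\cdot e>0$, choose $\sigma<\min\{\frac14,|h|,h\cdot e/|h|\}$. For large $j$ we have $h\in\mathcal C_{R_j}$ and $(x,t),(x+h,t)\in\Sigma_{R_j}$, so \eqref{mon} applies. By continuity,
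\[
u_1(x+h,t)\ge u_2(x,t)\qquad\text{whenever }h\cdot e\ge0 .
\]
Taking $h=0$ and exchanging $u_1$ and $u_2$, we see that $u$ has period $T$. Taking $u_1=u_2=u$, we see that $u=U(x\cdot e,t)$ with $U(\cdot,t)$ non-decreasing.

Finally, let $b>0$ and suppose that $w=u(\cdot+be,\cdot)-u\ge0$ vanishes at $(x_0,t_0)$. The equation gives $Lw(x_0,t_0)=0$, so $w\equiv0$ for $t<t_0$ by \eqref{op}. Then $U(\cdot,t_0-1)$ is monotone and periodic, hence constant. This contradicts \eqref{H}, and the monotonicity is strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AC}]
Let $\varepsilon\in(0,1)$ and apply Corollary \ref{MP}(iii) to $\pm u$ with $r=\varepsilon\varrho(R)/2$. This gives \eqref{H} with $e_{2R}$ in place of $e_R$. By Theorem \ref{main}, $u$ is a stationary increasing function of $x\cdot e$, and its limits are $\pm1$. The uniqueness of $\phi$ completes the proof.
\end{proof}

\section{Optimality of the assumptions}\label{s5}

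In this section $s\ge\frac12$, $g(u)=u-u^3$ and $y=x_n$. By the usual bootstrap, $\phi$ lies in the space $C_b^\infty$ of smooth functions that are bounded together with all their derivatives. We fix $y_0$ with $\phi(y_0)\ge\frac{15}{16}$. We shall use that $g'\le1$, that $g'(u)\le-\frac12$ for $|u|\ge\frac34$, and that
\begin{equation}\label{cubic}
g(a+b+c)-g(a)-g(b)-g(c)=-3(a+b)(b+c)(c+a).
\end{equation}
For $V=V(y,t)$ we have $LV=(-\partial_y^2)^sV+\mathcal MV$, with the memory term
\[
\mathcal MV(y,t)=\iint\big[V(y+z_n,t)-V(y+z_n,t-\tau)\big]k(z,\tau)\,dz\,d\tau .
\]

The operator $-L$ is obtained by Bochner subordination from the semigroup $F\mapsto e^{\tau\Delta}F(\cdot,\cdot-\tau)$; see \cite[Chapter 13]{SSV}. Hence $L+2$ is invertible on $C_b^\infty(\R^{n+1})$, with inverse
\[
\mathcal RF(\cdot,t)=\int_0^\infty e^{\tau\Delta}F(\cdot,t-\tau)\,G(\tau)\,d\tau,
\]
where $G\ge0$ is the function with $\int_0^\infty e^{-\kappa\tau}G(\tau)\,d\tau=(2+\kappa^s)^{-1}$ for $\kappa\ge0$. The following lemma justifies all passages to the limit below.

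\begin{lemma}\label{reg}
Let $F=F(X,v)\in C_b^\infty$.
\begin{itemize}
\item[(i)] Let $v$ be smooth and bounded on $\{t\le t_0\}$, and let $Lv=F(\cdot,v)$ in $Q_1(X_0)$, where $X_0=(x_0,t_0)$. Then each derivative of $v$ at $X_0$ is bounded in terms of $\|v\|_\infty$ and the $C^m$ norms of $F$.
\item[(ii)] Let $v_0\in C^\infty_b$ and $v_{j+1}=\mathcal RF(\cdot,v_j)$. Then each derivative of $v_j$ is bounded, uniformly in $j$, in terms of the $C^m$ norms of $v_0$ and $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be a space-time multi-index, $m=2|\alpha|$, $D=1-\|X-X_0\|$ and $[w]=\max_{Q_1(X_0)}D^m|w|$. We claim that, for every smooth bounded $v$ and every $\eta>0$,
\begin{equation}\label{interp}
[\partial^\alpha v]\le\eta\,[\partial^\alpha Lv]+C_{\eta,\alpha}\|v\|_\infty .
\end{equation}
Multiplying $v$ by a cut-off equal to $1$ on $Q_2(X_0)$ changes $\partial^\alpha Lv$ on $Q_1(X_0)$ by at most $C_\alpha\|v\|_\infty$. So we may assume that $v$ has compact support. Choose $w=\pm\partial^\alpha v$ and $Y$ with $D(Y)^mw(Y)=[w]$, which we may take to be positive. Apply Theorem \ref{ave} at $Y$ with $r=\gamma D(Y)$, where $\gamma$ is small and $(1-N_0\gamma)^m\ge\frac12$. Since $|A_rw|\le C_\alpha r^{-m}\|v\|_\infty$, we get
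\[
[w]\le2C_0\gamma^{2s}[Lw]+C_\alpha\gamma^{-m}\|v\|_\infty,
\]
and \eqref{interp} follows.

We now use induction on $|\alpha|$. In (i), the chain rule gives $[\partial^\alpha Lv]\le C[\partial^\alpha v]+C$, and we take $\eta$ small. In (ii), we take the supremum over $X_0$ in \eqref{interp} and use $Lv_{j+1}=F(\cdot,v_j)-2v_{j+1}$. For small $\eta$ this gives $\|\partial^\alpha v_{j+1}\|_\infty\le\frac12\|\partial^\alpha v_j\|_\infty+C$.
\end{proof}

The solution in Theorem \ref{sharp} is odd in $y$, and its two outer layers approach the middle one. We start from widely separated layers, bound the speed at which they approach, and pass to the limit.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\gamma=\frac14$ if $n\ge2$ and $\gamma=0$ if $n=1$. We work with functions of $y$ and $\xi=t+\gamma x_1$. With $\nu=(2-4\gamma^2)^s>1$, we have $Le^{2\xi}=\nu e^{2\xi}$ and $\mathcal Re^{2\xi}=e^{2\xi}/(2+\nu)$.

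\medskip\noindent\textbf{Step 1.} \emph{Approximate solutions.} For large $S$, put
\[
\Phi(y)=\phi(y+S)-\phi(y)+\phi(y-S),
\]
so that $\phi(y-S)\le\Phi\le\phi(y+S)$. By \eqref{cubic},
\[
E:=g(\Phi)-L\Phi=3\,[\phi(y+S)-\phi(y)]\,[\phi(y)-\phi(y-S)]\,[\phi(y+S)+\phi(y-S)].
\]
Thus $E$ is odd, $E\ge0$ for $y\ge0$, and $|E|\le CS^{-2s}$. Let $\vartheta(\xi)$ be smooth and non-increasing, equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge0$. Define
\[
U_0=\Phi=\mathcal R(3\Phi-\Phi^3-E),\qquad U_{j+1}=\mathcal R(3U_j-U_j^3-\vartheta E).
\]
On functions odd in $y$, the operator $\mathcal R$ acts in $\{y>0\}$ through the Dirichlet heat kernel, which lies between $0$ and the free heat kernel. The map $u\mapsto3u-u^3$ is increasing on $[-1,1]$, is at most $2$ there, and has Lipschitz constant $3<2+\nu$. By induction, in $\{y\ge0\}$ the sequence $U_j$ is non-decreasing, and each $U=U_j$ satisfies
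\begin{equation}\label{Ub}
\Phi\le U\le\min\{1,\Phi+Ce^{2\xi}\},\qquad\partial_\xi U\ge0 .
\end{equation}
By Lemma \ref{reg}(ii), the limit $U=U^S$ is bounded in $C_b^\infty$ independently of $S$. It is odd in $y$, satisfies \eqref{Ub}, and solves
\[
LU=g(U)-\vartheta E .
\]
As $\xi\to-\infty$, $U$ tends to $\Phi$, and $\Phi(y_0+1)<-\frac12$. As $\xi\to+\infty$, it tends to an odd stationary solution with limits $\pm1$, which is $\phi$ by Corollary \ref{AC}. Hence there is $\xi_S$ with
\begin{equation}\label{norm}
U(y_0+1,\xi_S)=-\tfrac12 .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{A barrier.} We shall choose large constants $C_1$, $C_2$ and $b_0$, in this order and independently of $S$. For $b\ge b_0$ and $\xi_0\in\R$, put
\[
q=C_1b^{-2s},\qquad\beta=\begin{cases}C_2b^{-2s},&s>\frac12,\\ C_2/(b\log b),&s=\frac12,\end{cases}\qquad\xi_1=\xi_0+\frac b{4\beta}.
\]
Take a smooth function $p:\R\to[b/2,b]$ with
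\[
-\beta\le p'\le0,\qquad|p''|\le C\beta^2,\qquad p(\xi_0)\ge b-2,\qquad p'=-\beta\ \text{ on }[\xi_0-1/\beta,\xi_1].
\]
Set
\[
V=\phi(y-p(\xi))-\phi(y-1)+1\in(-1,1),\qquad W=V+q .
\]
By \eqref{cubic},
\[
g(V)-(-\partial_y^2)^sV\le6\,(1+\phi(y-p))(1-\phi(y-1))\le Cb^{-2s}.
\]
Let $\mathcal M$ act in the variables $(y,\xi)$. The difference $LV-(-\partial_y^2)^sV-\mathcal MV$ equals
\[
\iint\big[V(y+z_n,\xi-\tau)-V(y+z_n,\xi-\tau+\gamma z_1)\big]k .
\]
Since $k$ is even in $z_1$ and $|V_{\xi\xi}|\le C\beta^2$, its modulus is at most $C\int_0^\infty\min\{\beta^2\tau,1\}\tau^{-1-s}d\tau\le C\beta^{2s}$. This is $o(b^{-2s})$ as $b\to\infty$. Therefore
\[
LW-g(W)\ge\mathcal MV+g(V)-g(V+q)-Cb^{-2s},
\]
with $C$ independent of $C_1$ and $C_2$.

We have $\mathcal MV\ge0$ because $V_\xi\ge0$. If $|y-1|\ge y_0$ and $|y-p|\ge y_0$, then $|V|\ge\frac78$, and so $g(V)-g(V+q)\ge q/2$. Next let $|y-p(\xi)|\le y_0$ and $\xi_0\le\xi\le\xi_1$. For $1\le\tau\le1/\beta$ we have $V(\cdot,\xi)-V(\cdot,\xi-\tau)\ge c\beta\tau$ on $[y-1,y+1]$. Hence
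\[
\mathcal MV(y,\xi)\ge c\beta\int_1^{1/\beta}\tau^{-\frac12-s}\,d\tau\ge cC_2b^{-2s}.
\]
We can thus fix $C_1$ and $C_2$ so that $LW-g(W)\ge-Cb^{-2s}$ everywhere, and
\begin{equation}\label{super}
LW-g(W)>0\quad\text{in }\{\xi\le\xi_1\}\setminus Z,
\end{equation}
where
\[
Z=\{|y-1|\le y_0\}\cup\{|y-p(\xi)|\le y_0,\ \xi\le\xi_0\}.
\]

\medskip\noindent\textbf{Step 3.} \emph{Comparison.} We claim that if $b_0\le b\le S$ and $U(b+y_0,\xi_0)\le\frac34$, then
\begin{equation}\label{cmp}
U\le W+2e^{2(\xi-\xi_1)}\quad\text{for }y\ge0 .
\end{equation}
Suppose instead that $m=\sup_{y\ge0}(U-W)e^{-2\xi}>2e^{-2\xi_1}$. Since $\Phi\le V$, we have $U-W\le\min\{2,Ce^{2\xi}-q\}$. Also, $U-W<0$ for $y=0$ and for all large $y$, uniformly in $\xi$. So $m$ is attained at a point $(y_*,\xi_*)$ with $y_*>0$ and $\xi_*<\xi_1$.

The function $w=W+me^{2\xi}-U$ is nonnegative for $y\ge0$ and vanishes at $(y_*,\xi_*)$. Since $g'\le1<\nu$ and $E(y_*)\ge0$,
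\begin{equation}\label{low}
Lw\ge LW-g(W)\quad\text{at }(y_*,\xi_*).
\end{equation}
On the other hand, put $k_\pm=k((z',y\pm y_*),\tau)$ and $\xi'=\xi_*-\tau+\gamma z_1$. Folding the integral \eqref{op} across $\{y=0\}$ gives
\[
-Lw(y_*,\xi_*)=\iint_{y>0}\Big\{w(y,\xi')(k_--k_+)+\big[w(y,\xi')+w(-y,\xi')\big]k_+\Big\}\,dz'\,dy\,d\tau .
\]
Both terms are nonnegative, because $k_-\ge k_+$ and, $U$ being odd,
\[
w(y,\cdot)+w(-y,\cdot)\ge V(y,\cdot)+V(-y,\cdot)\ge\phi(y+1)-\phi(y-1).
\]
By \eqref{super} and \eqref{low}, $(y_*,\xi_*)$ must lie in $Z$.

If $|y_*-1|\le y_0$, the second term contributes at least some $c>0$ independent of $b$ and $S$. Otherwise $\xi_*\le\xi_0$ and $|y_*-b|\le y_0+2$. Then $(W-U)(b+y_0,\xi_*)\ge\frac{15}{16}-\frac34$, and $W-U$ is Lipschitz uniformly in $b$ and $S$. Since $\partial_\xi U\ge0$, the same lower bound holds for all $\xi\le\xi_*$. So the first term contributes at least such a constant $c$. In both cases \eqref{low} gives $c\le Cb^{-2s}$, which is false if $b_0$ is large. This proves \eqref{cmp}.

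\medskip\noindent\textbf{Step 4.} \emph{The limit.} If \eqref{cmp} holds, then $U(y_0+1,\xi_1-2)\le-\frac78+q+2e^{-4}<-\frac12$, so $\xi_1-2<\xi_S$ by \eqref{norm}. Step 3 therefore shows that
\begin{equation}\label{width}
U^S(b+y_0,\xi_S+\xi)\ge\tfrac34\qquad\text{if }b_0\le b\le S\text{ and }\xi\ge2-\frac b{4\beta}.
\end{equation}
Along a sequence $S\to\infty$, the functions $U^S(x_n,\xi_S+t+\gamma x_1)$ converge to a smooth entire solution $u$ of $Lu=g(u)$. It is odd in $x_n$, and $|u|\le1$.

In $Q_R$ we have $\xi\ge-2R^2$. The quantity $C_2b/\beta$ equals $b^{1+2s}$ or $b^2\log b$, so $b/\beta\ge16R^2$ for $b\ge C\varrho(R)$. By \eqref{width}, $u\ge\frac34$ in $Q_R\cap\{x_n\ge C\varrho(R)\}$ for large $R$. Use this in $Q_{2R}$, together with Corollary \ref{MP}(iii) for $r=\varrho(R)$ and oddness. We obtain \eqref{H} for all large $\varepsilon$.

On the line $x'=0$, $t=0$, the function $u$ equals $0$ at $x_n=0$, equals $-\frac12$ at $x_n=y_0+1$, and tends to $1$. So it is not monotone. Finally, let $n\ge2$ and suppose that some $u(\cdot,t)$ depends on one Euclidean variable. It vanishes on $\{x_n=0\}$ but not identically, so this variable is $x_n$. As $\gamma\ne0$, $u$ is then independent of $\xi$. By Corollary \ref{AC} it is monotone, a contradiction.
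\end{proof}

In the last example the layers become so thin as $|t|\to\infty$ that their total displacement is finite.

\begin{proof}[Proof of Theorem \ref{unb}]
All functions depend only on $(y,t)$. For a large constant $S$, put
\[
\langle t\rangle=(S^2+t^2)^{1/2},\qquad\varepsilon(t)=e^{-\langle t\rangle^4},\qquad a=\varepsilon^{-2s},\qquad p(t)=\int_{-\infty}^t\langle r\rangle^{-2}\,dr\le\frac\pi S .
\]

\medskip\noindent\textbf{Step 1.} \emph{Ordered barriers.} Let $V(y,t)=\phi((y+p)/\varepsilon)$. Then $(-\partial_y^2)^sV=a\,g(V)$. Since $y\phi'(y)$ is bounded,
\[
V_t\ge\langle t\rangle^{-2}V_y-C\langle t\rangle^3 .
\]
Using this for $\tau\le\langle t\rangle^{-3}$, and $|V|\le1$ for larger $\tau$, we get $\mathcal MV\ge-C\langle t\rangle^{3s}$ everywhere.

Let $|y+p(t)|\le y_0\varepsilon$, where $\varepsilon=\varepsilon(t)$. For $t-\varepsilon\le r\le t$, the positive function $V_y(\cdot,r)$ has integral at least $1$ over $[y-C\varepsilon,y+C\varepsilon]$. So $e^{\tau\Delta}V_y(y,r)\ge c\tau^{-1/2}$ for $\tau\ge\varepsilon^2$. At such points the bound improves to
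\begin{equation}\label{core}
\mathcal MV+C\langle t\rangle^{3s}\ge c\langle t\rangle^{-2}\int_{\varepsilon^2}^{\varepsilon}\tau^{-\frac12-s}\,d\tau\ge c\langle t\rangle^2\varepsilon^{\frac12-s}.
\end{equation}
Since $s\ge\frac12$, the ratio of the last expression to $\langle t\rangle^{3s}$ tends to infinity with $S$, uniformly in $t$.

Define
\[
\Phi=V(y+1,t)+V(-y,t)+V(y-1,t),\qquad q=C_1\varepsilon^{2s}\langle t\rangle^{3s},\qquad\overline u=\Phi+q .
\]
For large $S$ we have $|\Phi|\le1$ and $q+|q'|\le\frac18$, so $|Lq|\le C$. At every point, two of the three terms of $\Phi$ have sum $O(\varepsilon^{2s})$. By \eqref{cubic},
\[
L\overline u-a\,g(\overline u)\ge a\,[g(\Phi)-g(\Phi+q)]-C\langle t\rangle^{3s}.
\]
If $y$ is at distance at least $y_0\varepsilon$ from each of the centers $-1-p$, $p$ and $1-p$, then $|\Phi|\ge\frac78$. The right side is then at least $(\frac12C_1-C)\langle t\rangle^{3s}$, and we fix $C_1$ to make this positive. At the remaining points the right side is at least $-C(C_1+1)\langle t\rangle^{3s}$, and the gain \eqref{core} can be added to it. So $L\overline u\ge a\,g(\overline u)$ everywhere once $S$ is large. By symmetry, $\underline u(y,t)=-\overline u(-y,t)$ is a subsolution. Since $p>0$, we have $2q\le\overline u-\underline u\le3$.

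\medskip\noindent\textbf{Step 2.} \emph{A solution between the barriers.} Let $\iota\in C_c^\infty(\R)$ be the identity on $[-3,3]$. For $0<\delta_j\le1$, take $\vartheta_j\in C_c^\infty((-j-\delta_j,j+1))$ with $0\le\vartheta_j\le1$ and $\vartheta_j=1$ on $[-j,j]$. Put
\[
F_j(X,v)=2\iota(v)+\vartheta_j(t)\big[a\,g(\underline u+\iota(v))-L\underline u\big].
\]
By \eqref{split}, $F_j\in C^\infty_b$. For large $\kappa$, the map $v\mapsto\mathcal RF_j(\cdot,v)$ is a contraction in the norm $\sup e^{-\kappa t}|v|$. Iterating from $0$ and using Lemma \ref{reg}(ii), we obtain a solution $v_j\in C_b^\infty$ of $(L+2)v_j=F_j(\cdot,v_j)$ that vanishes for $t\le-j-\delta_j$.

Since $F_j(\cdot,0)\ge0$, Corollary \ref{MP}(ii) gives $v_j\ge0$. For $t\le-j$ we have $v_j\le\|F_j\|_\infty\int_0^{\delta_j}G$, and $\|F_j\|_\infty$ is bounded independently of $\delta_j$. So we can choose $\delta_j$ such that $v_j\le2q$ for $t\le-j$. For $|t|\le j$, the function $\overline u-\underline u$ is a supersolution of the equation for $v_j$. Corollary \ref{MP}(ii) now gives $v_j\le\overline u-\underline u$ for $t\le j$.

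Thus $\underline u+v_j$ lies between the barriers for $t\le j$ and solves $Lu=a\,g(u)$ for $|t|\le j$. By Lemma \ref{reg}(i), a subsequence converges to a smooth entire solution $u$ with $\underline u\le u\le\overline u$.

The functions $w=\pm u-1$ satisfy $Lw\le-2w$ where they are positive, so $|u|\le1$ by Corollary \ref{MP}(i). The barriers give $\pm u\ge\frac34$ for $\pm y\ge2$. By Corollary \ref{MP}(iii), $|u-\sgn y|\le C(|y|-2)^{-2s}$ for $|y|>2$ and all $t$, which proves \eqref{unif}. The barriers also give $u(-\frac12,t)>0>u(\frac12,t)$ for every $t$. Hence $u(\cdot,t)$ is never monotone.
\end{proof}

\end{document}
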